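# Coadjoint orbits that are not manifolds: failure of the symplectic foliation theorem for Banach Lie–Poisson spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the characteristic distribution of a Banach Lie–Poisson space need not be integrable, and that the quotient of a Banach–Lie group by a Banach–Lie subgroup need not be a manifold. The similarity orbit of a Baire-generic trace class operator is not an integral manifold for any smooth structure. We also classify the two standard families of examples. All coadjoint orbits in the predual of a $W^*$-algebra are symplectic leaves if and only if the algebra is subhomogeneous. All coadjoint orbits in the Schatten class $\mathfrak S_p$ are symplectic leaves if and only if $p\ge2$.

## 1. Introduction

### 1.1. Two questions

A *Banach Lie–Poisson space* [OR] is a Banach space $\mathfrak b$ whose dual $\mathfrak g$ is a Banach Lie algebra and which is invariant under the coadjoint action. Write $x\cdot\mu$ for this action and $\mathfrak g_\mu=\{x:x\cdot\mu=0\}$. The *characteristic distribution* is $D_\mu=\mathfrak g\cdot\mu$.

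As in [OR, §7] and [P], a $C^k$ *integral manifold* is a real Banach manifold $L$ with an injective $C^k$ map $\iota:L\to\mathfrak b$ such that each $d\iota(v)$ is a bijection of $T_vL$ onto $D_{\iota(v)}$. The distribution is *integrable* if a smooth integral manifold passes through every point.

We call an integral manifold *Hamiltonian* if $k\ge2$ and the Hamiltonian vector fields $\mu\mapsto x\cdot\mu$ induce $C^1$ vector fields on it. Let $G$ be a connected group with Lie algebra $\mathfrak g$. We say that a coadjoint orbit *is a symplectic leaf* if it is a smooth integral manifold on which $G$ acts smoothly and the Kirillov–Kostant–Souriau form is a smooth weak symplectic form. Such a leaf is Hamiltonian. In finite dimensions every coadjoint orbit is a symplectic leaf.

**Question 1** (left open in [OR, §7], and the subject of [BR]). Is the characteristic distribution always integrable? Are all coadjoint orbits symplectic leaves?

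A closed subgroup $H$ of a Banach–Lie group $G$ is a *Banach–Lie subgroup* if $\exp$ is a local homeomorphism at $0$ from $\mathfrak h=\{x:\exp(\mathbb Rx)\subset H\}$ to $H$. It is *split* if $\mathfrak h$ is complemented. We call $G/H$ a *smooth quotient* if it has a Banach manifold structure for which $G$ acts smoothly and $G\to G/H$ has surjective differential.

**Question 2** (the quotient problem; see [GN2, §9.4, Conjecture 9.4.1]). Is $G/H$ a smooth quotient for every Banach–Lie subgroup $H$?

### 1.2. Previous results

Question 2 has a positive answer for split subgroups, by the inverse function theorem, and for normal subgroups, by Glöckner and Neeb [GN1].

Odzijewicz and Ratiu proved that a coadjoint orbit with split stabilizer is a symplectic leaf [OR, Theorems 7.3 and 7.4]. Pelletier proved integrability for Banach Poisson manifolds whose anchor has complemented kernels [P, Theorem 6]. Beltiţă and Ratiu [BR] verified the splitting condition for the *self-adjoint parts* of all $W^*$-preduals and of reflexive operator ideals. Further smooth orbits were obtained from complemented stabilizers in [BP], [BRT] and [BL].

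I know of no earlier counterexample to either question. The lack of a non-integrable example, even in a wider setting, is noted in [CP, Remark 2.4.6].

### 1.3. New results

**Theorem A.** *There is a real Lie–Poisson structure on $\ell^{8/7}\oplus\ell^8\oplus\ell^8\oplus\ell^8$ and a point through which no $C^2$ integral manifold passes.*

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space. The Schatten class $\mathfrak b=\mathfrak S_p$, $1\le p\le\infty$, is a Lie–Poisson space with $x\cdot T=[x,T]$. Here $\mathfrak S_\infty$ denotes the compact operators. Let $1/p+1/q=1$.

- For $p>1$ we have $\mathfrak g=\mathfrak S_q$ and $G=GL(\mathcal H)\cap(1+\mathfrak S_q)$.
- For $p=1$ we have $\mathfrak g=B(\mathcal H)$ and $G=GL(\mathcal H)$.

The trace class $\mathfrak S_1$ is the motivating example of [OR]. There, failure is the typical behaviour.

**Theorem B.** *Let $1\le p<4/3$, $\gamma=\frac14-\frac1q$ and $k=\lceil30/\gamma\rceil$. There is a $G$-invariant comeagre set $\mathcal R\subset\mathfrak S_p$ with the following properties.*

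1. *If $T\in\mathcal R$, then no Hamiltonian integral manifold passes through $T$, and $G/G_T$ is not a smooth quotient.*
2. *For every $C^k$ integral manifold $\iota:L\to\mathfrak S_p$, the set $\iota^{-1}(\mathcal R)$ is nowhere dense in $L$.*

*In particular, the similarity orbit of a generic trace class operator contains no nonempty $C^{120}$ integral manifold.*

Part 2 assumes no compatibility between the manifold structure and the group action.

For a $W^*$-algebra $M$, take $\mathfrak b=M_*$, $\mathfrak g=M$ and $G=M^\times$. Recall that $M$ is *subhomogeneous* if it is a finite direct sum of algebras $L^\infty(\Omega;M_d(\mathbb C))$.

**Theorem C.** *Let $\mathfrak b=M_*$ or $\mathfrak b=\mathfrak S_p$. The following are equivalent.*

1. *Every coadjoint orbit is a symplectic leaf.*
2. *A Hamiltonian integral manifold passes through every point.*
3. *$G/G_\mu$ is a smooth quotient for every $\mu\in\mathfrak b$.*
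4. *$M$ is subhomogeneous, respectively $p\ge2$.*

*For $p<2$, conditions 2 and 3 fail on a dense subset of $\mathfrak S_p$.*

Thus the theorem of Beltiţă and Ratiu extends from self-adjoint functionals to the whole predual exactly when $M$ is subhomogeneous. The positive result for $p\ge2$ uses no complement of the stabilizer in $\mathfrak g$.

The stabilizers above are intersections of $G$ with closed unital associative algebras. The series for $\exp$ and $\log$ show that they are Banach–Lie subgroups. So Question 2 has a negative answer already for $GL(\mathcal H)$. We also settle it for Grassmannians of reflexive spaces, whose connection with Question 2 is pointed out in [GN2, §9.4].

**Theorem D.** *Let $Y$ be a closed subspace of a reflexive real Banach space $X$. Then $GL(X)/\{g:gY=Y\}$ is a smooth quotient if and only if $Y$ is complemented.*

### 1.4. Conventions

We write $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm, and $\xi\eta^*$ for the operator $\langle\cdot,\eta\rangle\xi$.

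In a chart, an integral manifold through $\mu$ is a map $\iota$ defined near $0$ in a Banach space $E$, with $\iota(0)=\mu$. By the closed graph theorem there is a bounded real-linear surjection
$$\alpha:\mathfrak g\to E,\qquad d\iota(0)\,\alpha x=x\cdot\mu,\qquad\ker\alpha=\mathfrak g_\mu.\tag{1}$$

We use the classical device of averaging over signs. If $\Psi$ is real-trilinear and $u_j,v_j$ are independent random signs, then
$$\sum_j\Psi(x_j,y_j,z_j)=\mathbb E\,\Psi\Big(\sum_j u_jx_j,\ \sum_j v_jy_j,\ \sum_j u_jv_jz_j\Big).\tag{2}$$

## 2. Proof of Theorem A

Use coordinates $(z,x,y,c)$ on $\mathfrak b=\ell^{8/7}\oplus\ell^8\oplus\ell^8\oplus\ell^8$. Let the nonzero brackets of coordinates be, up to skew-symmetry,
$$\{z_n,x_n\}=y_n,\qquad\{z_n,y_n\}=-x_n,\qquad\{x_n,y_n\}=c_n.$$
For each $n$ this is the oscillator algebra. Pointwise multiplication $\ell^\infty\times\ell^{8/7}\to\ell^{8/7}$ is bounded, so $\mathfrak g=\ell^8\oplus(\ell^{8/7})^3$ is a Banach Lie algebra. By reflexivity, $\mathfrak b$ is a Lie–Poisson space.

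The function
$$K_n=2c_nz_n+x_n^2+y_n^2$$
Poisson-commutes with all coordinates. It is therefore locally constant on every integral manifold.

Let $\mu$ be the point
$$z_n=y_n=0,\qquad x_n=n^{-1/3},\qquad c_n=n^{-1/7}.$$
Suppose that a $C^2$ integral manifold passes through $\mu$, and put $B=d^2\iota(0)$.

At $\mu$, the Hamiltonian vectors of $x_n$ and $z_n$ are, up to sign, $n^{-1/7}\partial_{y_n}$ and $n^{-1/3}\partial_{y_n}$. Define $w_n\in E$ by $d\iota(0)w_n=\partial_{y_n}$. Boundedness of $\alpha$ gives, for all choices of signs,
$$\|w_n\|\le Cn^{1/7},\qquad\Big\|\sum_{N<n\le2N}\pm w_n\Big\|\le CN^{1/3+1/8}.\tag{3}$$

Differentiate $K_n(\iota(tw_n))$ twice at $t=0$. This gives
$$n^{-1/7}z_n(B(w_n,w_n))+n^{-1/3}x_n(B(w_n,w_n))+1=0.$$
By the first estimate in (3), the middle term is $O(n^{-1/21})$. So for large $N$,
$$\Big|\sum_{N<n\le2N}z_n(B(w_n,w_n))\Big|\ge\tfrac12N^{8/7}.$$

The functionals $\sum_{N<n\le 2N}\pm z_n$ have norm $O(N^{1/8})$. By (2) and the second estimate in (3), the same sum is at most
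$$CN^{1/8}N^{2(1/3+1/8)}=CN^{25/24}.$$
Since $25/24<8/7$, this is a contradiction. ∎

## 3. A bilinear obstruction

Let $\mathfrak h$ be a closed subalgebra of a Banach Lie algebra $\mathfrak g$. Define $\kappa(\mathfrak g,\mathfrak h)\in[0,\infty]$ as the infimum of the norms of real-bilinear maps $A:\mathfrak g\times\mathfrak g\to\mathfrak g/\mathfrak h$ such that
$$A(h,y)=[h,y]+\mathfrak h,\qquad A(x,h)=0\qquad(h\in\mathfrak h,\ x,y\in\mathfrak g).\tag{4}$$
Thus $\kappa<\infty$ means that the isotropy representation of $\mathfrak h$ on $\mathfrak g/\mathfrak h$ extends to a bounded linear map on $\mathfrak g$.

**Lemma 3.1.**

1. *If a Hamiltonian integral manifold passes through $\mu$, then $\kappa(\mathfrak g,\mathfrak g_\mu)<\infty$.*
2. *If $G/H$ is a smooth quotient, then $\kappa(\mathfrak g,\mathfrak h)<\infty$.*

*Proof.* (1) Let $\xi_x$ be the induced vector field, so that $d\iota(v)\xi_x(v)=x\cdot\iota(v)$. Differentiation at $0$ in the direction $\alpha y$ gives
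$$x\cdot(y\cdot\mu)-d^2\iota(0)(\alpha x,\alpha y)=d\iota(0)\,d\xi_x(0)\,\alpha y\in\mathfrak g\cdot\mu.$$
Write the left side as $A(x,y)\cdot\mu$ with $A(x,y)\in\mathfrak g/\mathfrak g_\mu$. By the closed graph theorem $A$ is separately continuous, hence bounded. It satisfies (4) because $\alpha$ vanishes on $\mathfrak g_\mu$.

(2) Let $F$ be the quotient map followed by a chart at the base point. The kernel of $dF(1)$ is $\mathfrak h$. Indeed, a fundamental vector field vanishes at a point exactly when its flow fixes that point. So $dF(1)$ identifies the model space with $\mathfrak g/\mathfrak h$.

Let $\tilde x$ be the left-invariant vector field determined by $x$, and put $A(x,y)=(\tilde x\tilde yF)(1)$. This is bounded and bilinear. Since $\tilde hF=0$ for $h\in\mathfrak h$, it satisfies (4). ∎

**Lemma 3.2.** *Let $\mathfrak g_0\subset\mathfrak g$ and $\mathfrak h_0\subset\mathfrak h\cap\mathfrak g_0$ be closed subalgebras. Suppose that $\Phi:\mathfrak g\to\mathfrak g_0$ is a contractive projection with $\Phi(\mathfrak h)\subset\mathfrak h_0$. Then $\kappa(\mathfrak g_0,\mathfrak h_0)\le\kappa(\mathfrak g,\mathfrak h)$.*

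*Proof.* Restrict $A$ to $\mathfrak g_0\times\mathfrak g_0$ and compose with the map $\mathfrak g/\mathfrak h\to\mathfrak g_0/\mathfrak h_0$ induced by $\Phi$. ∎

**Proof of Theorem D.** Here $\mathfrak h=\{a:aY\subset Y\}$. If $Y$ is complemented, the stabilizer is a split Banach–Lie subgroup, so the quotient is smooth.

Conversely, assume $0\ne Y\ne X$, and let $A$ be a bounded map satisfying (4). Choose $y_0\in Y$, $u\in X$, $\lambda\in Y^\perp$ and $\eta\in X^*$ with $\lambda(u)=\eta(y_0)=1$ and $\eta(u)=0$. The functional $\rho(a)=\lambda(ay_0)$ annihilates $\mathfrak h$. For $\xi\in X^*$ and $w\in X$ we have $[u\otimes\xi,w\otimes\eta]=\xi(w)\,u\otimes\eta$. Hence
$$\beta(\xi,w)=\rho\big(A(u\otimes\xi,\,w\otimes\eta)\big)$$
vanishes when $w\in Y$, and equals $\xi(w)$ when $\xi\in Y^\perp$. So $\xi\mapsto\beta(\xi,\cdot)$ is a bounded projection of $X^*$ onto $Y^\perp$. By reflexivity, $Y$ is complemented. ∎

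## 4. Theorem C: necessity

In Theorem C, condition 1 clearly implies conditions 2 and 3. By Lemma 3.1, each of these implies $\kappa(\mathfrak g,\mathfrak g_\mu)<\infty$ for all $\mu$. We show that this forces condition 4. Write $\{T\}'$ for the commutant of $T$.

**Proposition 4.1.** *Let $2<q\le\infty$ and $n\ge1$. There is a matrix $T_n\in M_{d_n}(\mathbb C)$ such that, for the Schatten $q$-norm,*
$$\kappa\big(M_{d_n},\{T_n\}'\big)\ge\tfrac16\,n^{1/2-1/q}.$$

*Proof.* **Step 1: a limit of commutants.** Let $j$ range over $J=\{1,\dots,3n\}$, and let $I,K$ range over the $n$-element subsets of $J$. Let $\mathcal K$ be a Hilbert space with orthonormal basis $(a_I),(e_j),(b_K)$. Put
$$x_{Ij}=a_Ie_j^*,\qquad y_{jK}=e_jb_K^*,$$
$$L_K=\operatorname{span}\big(\{b_K\}\cup\{e_j:j\in K\}\cup\{a_I:I\cap K\ne\emptyset\}\big).$$
Call $x_{Ij}$ *admissible* if $j\in I$, and $y_{jK}$ *admissible* if $j\in K$. Every admissible operator preserves every $L_K$.

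For $\epsilon>0$, let $W$ multiply the vectors $b_K,e_j,a_I$ by $\epsilon,\epsilon^2,\epsilon^3$ respectively. Then $W$ preserves each $L_K$, and $Wz=\epsilon zW$ for admissible $z$.

Work in $\widetilde{\mathcal K}=\mathcal K\oplus\bigoplus_KL_K$. Let $L_K^\epsilon$ consist of the vectors with $\xi\in L_K$ in the first summand, $W\xi$ in the summand indexed by $K$, and zero elsewhere. Then $\widetilde{\mathcal K}$ is the algebraic direct sum of $\mathcal K$ and the spaces $L_K^\epsilon$. Let $T_\epsilon$ act on these summands by distinct scalars, and put $\mathfrak h_\epsilon=\{T_\epsilon\}'$. This algebra consists of the operators preserving every summand, so its dimension is independent of $\epsilon$.

Along some sequence $\epsilon\to0$, the algebras $\mathfrak h_\epsilon$ converge in the Grassmannian to an algebra $\mathfrak h_0$. Extend operators on $\mathcal K$ by zero. Then:

- Every admissible $z$ belongs to $\mathfrak h_0$, because $z\oplus\bigoplus_K\epsilon z|_{L_K}$ belongs to $\mathfrak h_\epsilon$.
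- Every element of $\mathfrak h_0$ preserves $\lim L_K^\epsilon=L_K\subset\mathcal K$. So if $I\cap K=\emptyset$, the functional $\rho_{IK}(X)=\langle Xb_K,a_I\rangle$ annihilates $\mathfrak h_0$.

**Step 2: two incompatible averages.** Let $A$ satisfy (4) for $\mathfrak h_0$. For disjoint $I,K$ put
$$m(I,j,K)=\rho_{IK}\big(A(x_{Ij},y_{jK})\big).$$
Since $[x_{Ij},y_{jK}]=a_Ib_K^*$, we have $m=1$ if $j\in I$, and $m=0$ if $j\in K$. Let $\theta$ be the mean of $m$ over all triples with $I,\{j\},K$ pairwise disjoint.

Fix $K$. Let $I$ range over the $D=\binom{2n}n$ subsets of $J\setminus K$ of size $n$, and let $j$ range over $J\setminus K$. Put $\varepsilon_{Ij}=1$ if $j\in I$, and $\varepsilon_{Ij}=-1$ otherwise. The Gram matrix of the $2n$ columns of $\varepsilon$ has diagonal entries $D$ and off-diagonal entries $-D/(2n-1)$. Its norm is at most $2D$, so
$$\|\varepsilon\|_q\le\sqrt{2D}\,(2n)^{1/q}.$$

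With independent random signs $u_I,v_j$, set
$$x=\sum_{I,j}\varepsilon_{Ij}u_Iv_jx_{Ij},\qquad y=\sum_jv_jy_{jK},\qquad\rho=\sum_Iu_I\rho_{IK}.$$
Then $\|x\|_q=\|\varepsilon\|_q$, $\|y\|_q=\sqrt{2n}$ and $\|\rho\|=\sqrt D$. Therefore
$$\Big|\sum_{I,j}\varepsilon_{Ij}\,m(I,j,K)\Big|=|\mathbb E\,\rho(A(x,y))|\le2\|A\|D\sqrt n\,(2n)^{1/q}.$$
The average over $K$ of the sum on the left is $Dn(1-\theta)$. Thus
$$|1-\theta|\le2\|A\|(2n)^{1/q}n^{-1/2}.$$

Now fix $I$ instead, and let $K\subset J\setminus I$ and $j\in J\setminus I$. Use
$$x=\sum_jv_jx_{Ij},\qquad y=\sum_{K,j}\varepsilon_{Kj}u_Kv_jy_{jK},\qquad\rho=\sum_Ku_K\rho_{IK}.$$
The same bound holds for $\sum_{K,j}\varepsilon_{Kj}\,m(I,j,K)$, whose average over $I$ is $-Dn\theta$. Thus
$$|\theta|\le2\|A\|(2n)^{1/q}n^{-1/2}.$$
Adding the two inequalities gives $\|A\|\ge n^{1/2-1/q}/(4\sqrt2)$.

**Step 3: return to $\epsilon>0$.** In a fixed matrix algebra, $\kappa$ is lower semicontinuous in $\mathfrak h$. To see this, represent each quotient by the Hilbert–Schmidt orthogonal complement. A bounded sequence of solutions of (4) for $\mathfrak h_\epsilon$ then has a subsequence converging to a solution for $\mathfrak h_0$, and the quotient norms converge. Since $4\sqrt2<6$, some $T_\epsilon$ has the required property. ∎

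**Schatten classes with $p<2$.** Let $F$ act on a finite-dimensional subspace of $\mathcal H$. Put $T=F\oplus\bigoplus_nt_nT_n$, where $t_n>0$ and $\sum t_n\|T_n\|_1$ is as small as we please. Such operators are dense in $\mathfrak S_p$.

We have $\{T_n\}'\subset\mathfrak g_T$, and compression to the $n$-th block maps $\mathfrak g_T$ into $\{T_n\}'$. By Lemma 3.2 and Proposition 4.1, $\kappa(\mathfrak g,\mathfrak g_T)=\infty$.

**$W^*$-algebras that are not subhomogeneous.** Take the matrices $T_n$ for $q=\infty$. Either $M$ has a nonzero summand with no finite type I part, or it has summands of type $\mathrm I_d$ for arbitrarily large $d$. In both cases $M$ contains mutually orthogonal copies of the $*$-algebras $M_{d_n}$.

Let $e^n_{ab}$ be their matrix units, and choose normal states $\omega_n$ with $\omega_n(e^n_{11})=1$. Then
$$\Phi_n(x)=\sum_{a,b}\omega_n(e^n_{1a}xe^n_{b1})\,e^n_{ab}$$
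is a normal contractive $M_{d_n}$-bimodule projection onto $M_{d_n}$. With $t_n$ as above, put $\mu=\sum_nt_n\operatorname{Tr}(T_n\Phi_n(\cdot))\in M_*$. For $a\in M_{d_n}$ and $x\in M$,
$$\mu([a,x])=t_n\operatorname{Tr}\big(T_n[a,\Phi_n(x)]\big).$$
This identity shows both that $\{T_n\}'\subset\mathfrak g_\mu$ and that $\Phi_n(\mathfrak g_\mu)\subset\{T_n\}'$. Again $\kappa(\mathfrak g,\mathfrak g_\mu)=\infty$.

## 5. Theorem C: sufficiency

**Subhomogeneous algebras.** It suffices to treat $M=L^\infty(\Omega;M_d)$. For $\mu\in L^1(\Omega;M_d)$, the algebra $\mathfrak g_\mu$ consists of the functions commuting with $\mu$ almost everywhere.

The Hilbert–Schmidt orthogonal projection of $M_d$ onto $\ker\operatorname{ad}S$ is a Borel function of $S$. Its norm with respect to the operator norm is at most $\sqrt d$. Applied pointwise, it gives a bounded projection of $M$ onto $\mathfrak g_\mu$. So the stabilizer is split, and the orbit is a symplectic leaf by [OR, Theorems 7.3 and 7.4].

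**Schatten classes with $p\ge2$.** Now $\mathfrak S_1\subset\mathfrak g\subset\mathfrak S_2$. In particular, multiplication $\mathfrak S_2\times\mathfrak S_2\to\mathfrak g$ is bounded.

Fix $T\in\mathfrak S_p$. Let $\mathfrak k=\{T\}'\cap\mathfrak S_2$, let $\mathfrak m$ be its orthogonal complement in $\mathfrak S_2$, and let $\Pi$ be the orthogonal projection onto $\mathfrak m$. Give $V=\Pi(\mathfrak g)$ the norm of $\mathfrak g/\mathfrak g_T$. The inclusion $V\to\mathfrak m$ is continuous. We do not need $V\subset\mathfrak g$.

The stabilizer of $T$ in $G_2=GL(\mathcal H)\cap(1+\mathfrak S_2)$ is split. So the $G_2$-orbit of $T$ is a complex Hilbert manifold with holomorphic $G_2$-action. On a small ball $\mathcal B\subset\mathfrak m$ it has the chart
$$\psi(v)=(1+v)T(1+v)^{-1}.$$
Consequently $v'=\psi^{-1}(g\psi(v)g^{-1})$ is a holomorphic function of $(g,v)$, with open domain in $G_2\times\mathcal B$.

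Write $g=1+x$. Then $(1+x)(1+v)=(1+v')(1+h)$, where $h\in\mathfrak k$ also depends holomorphically on $(g,v)$. Expanding and applying $\Pi$ gives
$$v'=v+\Pi(x+xv-v'h).\tag{5}$$
The products $xv$ and $v'h$ are holomorphic with values in $\mathfrak g$. So (5) restricts to a holomorphic $V$-valued map on an open subset of $G\times V$.

Let $\mathcal B_V\subset\mathcal B$ be an open ball about $0$ in $V$, of radius less than $1$. If $v\in\mathcal B_V$, write $v=\Pi x$ with $\|x\|_q<1$, and put $h=x-v\in\mathfrak k$. Then $\|v\|_2,\|h\|_2<1$ and
$$(1+v)(1+h)=1+x+vh\in G.$$
Hence $\psi(v)$ belongs to the $G$-orbit of $T$.

By (5), the maps $v\mapsto g\psi(v)g^{-1}$, for $g\in G$ and $v\in\mathcal B_V$, form a holomorphic atlas of the $G$-orbit, and $G$ acts holomorphically. The inclusion into $\mathfrak S_p$ is holomorphic. Its differential at $T$ is $\Pi x\mapsto[x,T]$, a bijection of $V$ onto $D_T$. By homogeneity the orbit is an integral manifold.

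For $x,y\in\mathfrak S_2$ and bounded $S$, the number $\operatorname{Tr}(S[x,y])$ depends only on $[x,S]$ and $[y,S]$. So in the chart $\psi$ the Kirillov–Kostant–Souriau form is
$$\omega_v(w,w')=\operatorname{Tr}\big(T[(1+v)^{-1}w,(1+v)^{-1}w']\big).$$
It is holomorphic. It is closed because it equals $-d\vartheta$, where $\vartheta_v(w)=\operatorname{Tr}\big(T((1+v)^{-1}-1)w\big)$. It is weakly nondegenerate because $\operatorname{Tr}(T[x,y])=-\operatorname{Tr}([x,T]y)$. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem B

Fix $p,q,\gamma,k$ as in the theorem. We construct finite-rank models of size $N$ that force certain second derivatives to be at least of order $N^\gamma$. We then show that, on an integral manifold, these derivatives grow more slowly. The model is suggested by Rosenthal's weighted diagonal subspaces of $\ell^q\oplus\ell^2$ [R].

### 6.1. The generic set

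Let $F$ be invertible on a finite-dimensional subspace $\mathcal H_F$ and zero on $\mathcal H_F^\perp$. Such operators are dense in $\mathfrak S_p$. The polynomial
$$\chi(t)=t\det\nolimits_{\mathcal H_F}(1-tF^{-1})=\sum_i\chi_it^i$$
satisfies $\chi(F)=0$ and $\chi(t)=t+O(t^2)$. Put $\zeta=e^{\pi i/N}$. For all sufficiently large $N$ we have
$$\sum_i|\chi_i|\,i^k(\|F\|+3)^i\le N,\tag{6}$$
and there are numbers $\lambda_1,\dots,\lambda_N$ with $|\lambda_j|\le2N^{-5}$ and $\chi(\lambda_j)=N^{-5}\zeta^j$.

Choose orthonormal vectors $e_+,e_1,\dots,e_N,e_-$ in $\mathcal H_F^\perp$, and write $e_{ab}=e_ae_b^*$. Put $s=N^{-\gamma}$ and
$$Z=e_{+-},\qquad a_j=e_{+j}+e_{j-},$$
$$E_j=(e_j+se_+)(e_j+se_-)^*=e_{jj}+sa_j+s^2Z.$$
Then $E_iE_j=\delta_{ij}E_j$, $ZE_j=E_jZ=Z^2=0$, and $\|E_j\|_1\le2$. Define
$$T_0=F+N^{-1}Z+\sum_j\lambda_jE_j.$$
As $N\to\infty$, $T_0\to F$ in trace norm.

The polynomials $\sigma=N\chi$ and $\tau=N^{10}\chi^2$ satisfy
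$$\sigma(T_0)=Z+N^{-4}\sum_j\zeta^jE_j,\qquad\tau(T_0)=\sum_j\zeta^{2j}E_j.$$
Put
$$\mathcal F=\Big\{\sum_{m=1}^{2N}c_m\tau^m:|c_m|\le1\Big\},\qquad f_j=\frac1N\sum_{m=1}^N\zeta^{-2jm}\tau^m.$$
Then $f_j(T_0)=E_j$. The polynomials $f_j$, $f_j^2-f_j$ and $\sum_j\pm f_j$ belong to $\mathcal F$.

The operator $Z$, and hence each $e_{jj}+sa_j=E_j-s^2Z$, is the value at $T_0$ of a polynomial without constant term. Such a polynomial defines a continuous map $\mathfrak S_p\to\mathfrak g$ whose value at $T$ lies in $\mathfrak g_T$. So, for large $N$, the operator $T_0$ has an open neighbourhood $\mathcal U(F,N)$ in $\mathfrak S_p$ on which
$$\|T-F\|<1,\qquad\|\sigma(T)-Z\|<3N^{-3},\tag{7}$$
$$\|f(T)-f(T_0)\|\le N^{-3}\qquad(f\in\mathcal F),\tag{8}$$
$$\operatorname{dist}_{\mathfrak g}(e_{jj}+sa_j,\ \mathfrak g_T)<N^{-3}\qquad(1\le j\le N).\tag{9}$$

For each $n$, the union of the sets $\mathcal U(F,N)$ with $N\ge n$ is open and dense. Let $\mathcal R_0$ be the intersection of these unions, and let $\mathcal R$ be the union of the $G$-orbits meeting $\mathcal R_0$. Then $\mathcal R$ is invariant and comeagre.

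### 6.2. A lower bound for second derivatives

**Lemma 6.1.** *Let $T\in\mathcal U(F,N)$ and $K\ge1$. Suppose that real-bilinear maps $Q_f:\mathfrak g\times\mathfrak g\to B(\mathcal H)$, depending linearly on the polynomial $f$, satisfy:*

- (Q1) *$Q_f(x,y)=0$ if $x\in\mathfrak g_T$ or $y\in\mathfrak g_T$;*
- (Q2) *$Q_{f^2}(x,x)=Q_f(x,x)f(T)+f(T)Q_f(x,x)+2[x,f(T)]^2$;*
- (Q3) *$\|Q_f\|\le K(\|f(T)\|+N^{-1})$ for $f\in\mathcal F$.*

*Then $K\ge cN^\gamma$, where $c>0$ is an absolute constant.*

*Proof.* All implied constants are absolute. Write $Q_j=Q_{f_j}$ and $\phi(X)=\langle Xe_-,e_+\rangle$.

By (8) and (Q3), $\|Q_j\|=O(K)$ and $\|Q_{f_j^2}-Q_j\|=O(K/N)$. We have $[a_j,E_j]=e_{+j}-e_{j-}$, whose square is $-Z$. Since $\|a_j\|_q\le2$, condition (Q2) gives
$$Q_j(a_j,a_j)=Q_j(a_j,a_j)E_j+E_jQ_j(a_j,a_j)-2Z+O(K/N).$$
Both $E_je_-$ and $E_j^*e_+$ have norm $O(s)$. Applying $\phi$, we get
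$$\phi(Q_j(a_j,a_j))=-2+O(Ks).$$
By (9) and (Q1), $Q_j(e_{jj},e_{jj})=s^2Q_j(a_j,a_j)+O(KN^{-3})$. Hence
$$\sum_j\phi(Q_j(e_{jj},e_{jj}))=-2s^2N+O(Ks^3N).\tag{10}$$

We now estimate the same sum by (2). We have $\|\sum_j\pm e_{jj}\|_q=N^{1/q}$. For independent random signs $w_j$,
$$\mathbb E\Big\|\sum_jw_jE_j\Big\|\le1+2s\sqrt N+s^2\sqrt N\le4s\sqrt N.$$
So (2), (8) and (Q3) show that the left side of (10) is
$$O\big(KN^{2/q}s\sqrt N\big)=O(Ks^3N).$$
The last equality uses $s^2N=N^{1/2+2/q}$. Comparison with (10) gives $Ks\ge c$. ∎

**Proof of part 1.** By invariance we may take $T\in\mathcal R_0$. Suppose that a bounded $A$ satisfies (4) for $\mathfrak g_T$. Put
$$Q_f(x,y)=[x,[y,f(T)]]-[A(x,y),f(T)].$$
This is well defined because $\mathfrak g_T$ commutes with $f(T)$. Condition (Q1) follows from (4) and the Jacobi identity. Condition (Q2) is the Leibniz rule. Condition (Q3) holds with $K=4+2\|A\|$.

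Since $T\in\mathcal U(F,N)$ for arbitrarily large $N$, this contradicts Lemma 6.1. So $\kappa(\mathfrak g,\mathfrak g_T)=\infty$, and Lemma 3.1 applies. ∎

### 6.3. Proof of part 2

We use the Landau–Kolmogorov inequality. If $u$ is a Banach-valued $C^r$ function on $[-1,1]$, with $\sup\|u\|\le a$ and $\sup\|u^{(r)}\|\le aM$ for some $M\ge1$, then
$$\sup\|u^{(i)}\|\le C_r\,aM^{i/r}\qquad(0\le i\le r).\tag{11}$$

Suppose that $\iota^{-1}(\mathcal R)$ is dense in a nonempty open set. We may take this set to be an open subset $U$ of the model space $E$. Below, $C$ depends only on $k$, and the constants in $O(\cdot)$ are absolute.

**Step 1: a uniform Lax equation.** Let $U_m$ be the set of $v\in U$ with the following property: for each $w\in E$ with $\|w\|\le1$, there is $z\in B(\mathcal H)$ with $\|z\|\le m$ and $d\iota(v)w=[z,\iota(v)]$.

The sets $U_m$ cover $U$, by (1) and the open mapping theorem. They are closed in $U$, because balls of $B(\mathcal H)$ are compact in the weak operator topology. By Baire's theorem some $U_m$ has nonempty interior, and this interior meets $\iota^{-1}(\mathcal R)$.

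Let $\delta>0$ be a small absolute constant, to be fixed in Step 2. After conjugating $\iota$ and translating and rescaling the chart, we may assume that:

- $T=\iota(0)$ belongs to $\mathcal R_0$;
- the derivatives of $\iota$ of orders $1,\dots,k$ have norm at most $1$ on the closed unit ball;
- for $\|v\|,\|w\|\le1$, we have $d\iota(v)w=[z,\iota(v)]$ for some $z$ with $\|z\|\le\delta$.

Choose $F$ and a large $N$ with $T\in\mathcal U(F,N)$. Fix $w$ with $\|w\|\le1$, and put $T(t)=\iota(tw)$ for $|t|\le1$. There are operators $z(t)$ with $\|z(t)\|\le\delta$ such that
$$\frac d{dt}f(T(t))=[z(t),f(T(t))]\tag{12}$$
for every polynomial $f$. No regularity of $t\mapsto z(t)$ is assumed.

**Step 2: a change of frame that makes the powers of $\tau(T(t))$ bounded.** Put $Y(t)=\sigma(T(t))$. Since $Y$ and $Y'$ are continuous, (12) and a partition of unity give a continuous $z_1(t)$ with
$$\|z_1\|\le\delta,\qquad\|Y'-[z_1,Y]\|\le N^{-3}.$$
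Solve $u'=z_1u$ with $u(0)=1$. Then $(u^{-1}Yu)'=O(N^{-3})$. By (7),
$$Y(t)=u(t)Zu(t)^{-1}+O(N^{-3}),\qquad u(t)=1+O(\delta).\tag{13}$$

Let $P=1-e_{++}-e_{--}$, and recall that $\phi(X)=\langle Xe_-,e_+\rangle$. For $X$ near $Z$ define
$$\Gamma(X)=Xe_{-+}+e_{--}+\big(1-\phi(X)^{-1}e_{-+}X\big)P,\qquad\Theta(X)=\Gamma(X)^{-1}X\,\Gamma(X).$$
We have $\phi(Z)=1$ and $\Gamma(Z)=1$. So, on an operator-norm ball of absolute radius about $Z$, the derivatives of $\Gamma$, of $\Gamma(\cdot)^{-1}$ and of $\Theta$ have bounds depending only on their order.

If $X$ has rank one and $X^2=0$, then $Xe_{-+}X=\phi(X)X$, and therefore
$$X\,\Gamma(X)=Xe_{--}=\Gamma(X)Z.$$
Thus every conjugate $X$ of $Z$ in this ball satisfies $\Theta(X)=Z$, and hence $d\Theta(X)[z,X]=0$ for all $z$. For small $\delta$ and large $N$, (12) and (13) now give
$$\Theta(Y(t))=Z+O(N^{-3}),\qquad\frac d{dt}\Theta(Y(t))=O(N^{-3}).\tag{14}$$

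Put $g(t)=\Gamma(Y(t))$ and $\tilde z=g^{-1}zg-g^{-1}g'$. Then $\tilde z=O(\delta)$. Conjugation by $g^{-1}$ turns (12) into the same equation with $\tilde z$ in place of $z$. In particular $\Theta(Y)'=[\tilde z,\Theta(Y)]$, so (14) yields $[\tilde z,Z]=O(N^{-3})$. Multiplying by $1-e_{++}$ on the left, or by $1-e_{--}$ on the right, gives
$$(1-e_{++})\,\tilde z\,e_{++}=O(N^{-3}),\qquad e_{--}\,\tilde z\,(1-e_{--})=O(N^{-3}).$$
So all blocks of $\tilde z$ below the diagonal, for the decomposition $1=e_{++}+P+e_{--}$, are $O(N^{-3})$.

Let $W=N^{-1}e_{++}+P+Ne_{--}$. Conjugation by $W$ multiplies the blocks above the diagonal by $N^{-1}$ or $N^{-2}$, and those below by $N$ or $N^2$. Therefore
$$W\tilde zW^{-1}=O(\delta+N^{-1}).$$
Define
$$X_m(t)=Wg(t)^{-1}\,\tau(T(t))^m\,g(t)W^{-1}\qquad(1\le m\le2N).$$
Then $X_m'=[W\tilde zW^{-1},X_m]$.

The formula for $E_j$ gives $\|W\tau(T_0)^mW^{-1}\|\le1+2N^{-1/2}+N^{-1}$. Moreover $g(0)=1+O(N^{-3})$ by (7), and $\tau(T)^m=\tau(T_0)^m+O(N^{-3})$ by (8). Hence $\|X_m(0)\|\le1+O(N^{-1/2})$. By Gronwall's inequality we can fix $\delta$ so that, for all large $N$,
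$$\|X_m(t)\|\le2,\qquad\|X_m'(t)\|\le1\qquad(|t|\le1,\ m\le2N).\tag{15}$$

**Step 3: a bound on $k$-th derivatives with exponent independent of $k$.** By (6), (7) and Step 1, $\|\chi(T(\cdot))\|_{C^k}\le N$. Hence
$$\|Y\|_{C^k}\le N^2,\qquad\|\tau(T(\cdot))\|_{C^k}\le CN^{12}.$$
Since $\|Y\|\le2$, inequality (11) gives $\|Y^{(i)}\|\le CN^{2i/k}$. The chain rule then gives $\|g^{\pm1}\|_{C^k}\le CN^2$. Thus $\|X_1\|_{C^k}\le CN^{18}$.

Put
$$M_r=1+\max\big\{\sup_t\|X_m^{(k)}(t)\|:m\le\min(2^r,2N)\big\}.$$
For these $m$, apply (11) to $X_m'$, using (15). We get
$$\|X_m^{(i)}\|\le CM_r^{(i-1)/(k-1)}\qquad(1\le i\le k).$$
Every $X_m$ with $2\le m\le\min(2^{r+1},2N)$ is a product $X_{m'}X_{m''}$ with $m',m''\le2^r$. So the Leibniz rule and (15) give
$$M_{r+1}\le4M_r+CM_r^{(k-2)/(k-1)}.$$
The last term is sublinear in $M_r$. Hence $M_{r+1}\le5M_r+C$, with a larger $C$.

Take $r$ with $2N\le2^r<4N$. Then $5^r\le(4N)^3$, so $\|X_m\|_{C^k}\le CN^{21}$ for all $m\le2N$. Undoing the conjugation costs a factor $CN^6$, and summing over $m$ costs a factor $2N$. Therefore
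$$\|f(T(\cdot))\|_{C^k}\le CN^{28}\qquad(f\in\mathcal F).\tag{16}$$

**Step 4: conclusion.** Let $f\in\mathcal F$ and $a=\|f(T)\|+N^{-1}$. By (12) and Gronwall's inequality, the first derivative of $f(T(t))$ is $O(a)$. By (16), its $k$-th derivative is at most $CN^{29}a$. Applying (11) to the first derivative gives
$$\big\|d^2(f\circ\iota)(0)(w,w)\big\|\le CN^{29/(k-1)}\big(\|f(T)\|+N^{-1}\big).\tag{17}$$
This holds for all $w$ with $\|w\|\le1$.

With $\alpha$ as in (1), define
$$Q_f(x,y)=d^2(f\circ\iota)(0)(\alpha x,\alpha y).$$
Condition (Q1) holds because $\alpha$ vanishes on $\mathfrak g_T$. Condition (Q2) is the Leibniz rule, since $d(f\circ\iota)(0)\,\alpha x=[x,f(T)]$. By (17) and polarization, (Q3) holds with $K=C(1+\|\alpha\|^2)N^{29/(k-1)}$. Lemma 6.1 now gives
$$cN^\gamma\le C(1+\|\alpha\|^2)N^{29/(k-1)}.$$
The constants and $\alpha$ do not depend on $F$ or $N$, and $N$ can be arbitrarily large. Since $29/(k-1)<\gamma$, this is a contradiction. Theorem B is proved. ∎

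## 7. What is not settled here

For $4/3\le p<2$, Theorem C gives a dense set of orbits that are not leaves, but I do not know whether they are generic.

Theorem A excludes every $C^2$ integral manifold through the given point. In $\mathfrak S_1$, Theorem B excludes all Hamiltonian integral manifolds through a generic point, and all $C^{120}$ integral manifolds contained in its orbit. I do not know whether a non-Hamiltonian integral manifold can meet $\mathcal R$ in a nonempty nowhere dense set.
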